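# Affine Weyl groups from cluster diagrams: a proof by deleting one vertex

Claude

*Autonomous unpublished manuscript*

**Abstract.** Felikson and Tumarkin showed that every diagram of affine mutation type gives a presentation of the corresponding affine Weyl group. We give a short proof that uses only textbook facts about root systems. The finite type theorem of Barot and Marsh is proved along the way.

## 1. Introduction

### The theorem

Let $G$ be the diagram of a skew-symmetrizable integer matrix. Write $w_{ij}$ for the weight of the arrow between $i$ and $j$, with $w_{ij}=0$ if there is none. Put $b_{ij}=-b_{ji}=\sqrt{w_{ij}}$ if $i\to j$, and $b_{ij}=0$ if $i,j$ are not joined. Mutation at $k$ reverses the arrows at $k$ and replaces every other $b_{ij}$ by
$$b_{ij}+[b_{ik}]_+[b_{kj}]_+-[b_{jk}]_+[b_{ki}]_+,\qquad [a]_+=\max(a,0).$$

Subdiagrams are always full. A *double arrow* is an arrow of weight 4. An *ear of weight $w$* on an arrow $a\to b$ is a vertex $x$ with arrows $b\to x\to a$, both of weight $w$. An *ear of a cycle* is an ear on one of its arrows that has no other neighbour in the cycle.

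Let $m(t)=2,3,4,6,\infty$ for $t=0,1,2,3,4$. A relation with exponent $\infty$ is void. The group $W_G$ has a generator $s_i$ for each vertex, and the following relations.

**(R1)** $s_i^2=1$.

**(R2)** $(s_is_j)^{m(w_{ij})}=1$ for $i\ne j$.

**(R3)** For each chordless oriented cycle $i_0\to\dots\to i_d\to i_0$ and each choice of its starting vertex, put
$$t=\Big(\sqrt{w_{i_0i_1}\cdots w_{i_{d-1}i_d}}-\sqrt{w_{i_di_0}}\Big)^2,\qquad g=s_{i_1}\cdots s_{i_{d-1}}.$$
If $t<4$, then $(s_{i_0}\,gs_{i_d}g^{-1})^{m(t)}=1$. We call this the relation *at the arrow* $i_d\to i_0$. Conjugation by $g$ shows that reading the cycle backwards from $i_d$ gives an equivalent relation.

**(R4)** Each subdiagram of the following kinds gives a relation.

- **(a)** A double arrow between $1$ and $3$, with non-adjacent ears $2,4$ of weight 1: $(s_1s_2s_3s_4s_3s_2)^2=1$.
- **(b)** The same, but with the ear $2$ of weight 2: $(s_2s_3s_4s_1s_4s_3)^2=1$.
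- **(c)** A double arrow between $1$ and $3$, with one ear $2$ of weight 3: $(s_2s_1s_2s_1s_2s_3)^2=1$.
- **(d)** A chordless cycle $z_0,\dots,z_d$ ($d\ge2$) with all weights 1, which becomes oriented when the arrow between $z_0$ and $z_d$ is reversed, together with ears of the cycle on that arrow. These are either two non-adjacent ears $x,y$ of weight 1, or one ear $x$ of weight 2. With $g=s_xs_y$ or $g=s_x$ respectively,
$$(gs_{z_0}g^{-1}\cdot s_{z_1}\cdots s_{z_{d-1}}s_{z_d}s_{z_{d-1}}\cdots s_{z_1})^2=1.$$

These are the five rows of [FT, Table 4.1]; item (d) combines the two infinite series. If a subdiagram has several labellings, the proof works whether the relation is imposed for one of them or for all. By (R2), relation (a) says that $s_1$ commutes with $s_2s_4s_3s_4s_2$, and this condition is symmetric in $1$ and $3$.

**Theorem.** *Let $G_0$ be an acyclic orientation of a finite or affine Dynkin diagram with Weyl group $W$. If $G$ is mutation-equivalent to $G_0$, then $W_G\cong W$.*

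### Previous work

The finite case is due to Barot and Marsh [BM]. Related presentations of finite Weyl groups appear in [CST] and [We]. The affine case is the main theorem of Felikson and Tumarkin [FT, Theorem 4.7]. Seven [S2] used roots to show that $W$ is a quotient of $W_G$.

The only proof of the affine case that I know is the one in [FT]. It checks that each relation survives each mutation, treating the affine types separately. It relies on the Barot–Marsh theorem, the classification of mutation-finite diagrams, triangulated surfaces and orbifolds, a theorem on subdiagrams of affine diagrams, and computer enumeration of mutation classes. Many word computations are left to the reader. (The further results of [FT], on non-affine mutation classes, are not considered here.)

### What is new

The proof below uses none of these tools, and it never follows a relation through a mutation. Instead we delete a vertex $v$. By induction the remaining generators generate a finite Weyl group $W'$. Let $H\subseteq W'$ be generated by the reflections that commute with $s_v$ in $W_G$. The key observation is:

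> Modulo $H$, the relation for an oriented cycle through $v$ expresses one neighbour of $v$ in terms of another.

This leaves one generator for each component of $G-v$, or two in type $\widetilde A$. After conjugation by $H$, these generators, the simple reflections of $H$, and $s_v$ form a set of Coxeter generators.

Sections 3 and 4 contain this argument. The statements in Section 2 are known [ST, RS, S1, S2, S3]. We prove them too, so that no result of cluster theory is assumed.

## 2. Roots attached to a diagram

Let $V$ be the geometric representation of $W$. It has a basis of simple roots $\alpha_1,\dots,\alpha_n$, with $(\alpha_i,\alpha_i)=2$ and $(\alpha_i,\alpha_j)=-\sqrt{w_{ij}}$, the weights being those of $G_0$. The reflection in a root $\alpha$ is $r_\alpha x=x-(x,\alpha)\alpha$. Besides the basic properties of simple systems and parabolic subgroups, we use the following standard facts [Bo, Hu].

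- The geometric representation of any Coxeter group is faithful.
- In finite type the form is positive definite. In affine type it is positive semidefinite with radical $\mathbb R\delta$, where $\delta$ has positive coordinates, and $W$ acts on $V/\mathbb R\delta$ through a finite group.
- For any roots, $(\gamma_1,\gamma_2)(\gamma_2,\gamma_3)\cdots(\gamma_d,\gamma_1)$ is an integer, being a product of Cartan integers. In particular $t=(\alpha,\beta)^2\in\{0,\dots,4\}$. If $t<4$, then $r_\alpha r_\beta$ has order $m(t)$.
- Vectors in an open half-space of a Euclidean space with pairwise non-positive inner products are linearly independent.

Attach the root $\beta_i=\alpha_i$ to vertex $i$ of $G_0$. When mutating at $k$, replace $\beta_j$ by $r_{\beta_k}\beta_j$ for each arrow $k\to j$ of the old diagram. The $\beta_i$ remain a basis of $V$, and the reflections $r_i=r_{\beta_i}$ still generate $W$. We may change the signs of the $\beta_i$ at will.

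**Proposition 1.** *After any sequence of mutations, $(\beta_i,\beta_j)^2=w_{ij}$ for all $i\neq j$.*

This is a known property of $c$-vectors [ST, RS]. Section 5 gives an elementary proof, independent of Sections 3 and 4. It follows that all weights are at most 4, and that *the product of the weights along a closed walk is a square*.

**Lemma 2.** *The product of the numbers $-(\beta_i,\beta_j)$ over the edges of a chordless cycle is negative if and only if the cycle is oriented.*

*Proof.* We may assume that the cycle contains a path $i\to k\to j$. Otherwise mutate at one of its sinks: this creates such a path, changes no root on the cycle, and leaves the cycle non-oriented.

Choose signs so that $(\beta_i,\beta_k)$ and $(\beta_k,\beta_j)$ are negative, and put $a=b_{ik}b_{kj}>0$. Mutation at $k$ adds $a$ to both $b_{ij}$ and $-(\beta_i,\beta_j)$. These two numbers have equal squares before and after, so $-(\beta_i,\beta_j)=b_{ij}$. This proves the lemma for triangles.

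For a longer cycle, mutating at $k$ and then omitting $k$ gives a shorter chordless cycle. Its product has the same sign, and it is oriented exactly when the original cycle is. ∎

Call a subdiagram *definite* if the form is positive definite on the span of its roots. This fails only if the subdiagram contains the support of $\delta$ in the basis $(\beta_i)$. In a definite subdiagram:

- **(D1)** A chordless path has at most one edge of weight greater than 1.
- **(D2)** The edges from a vertex to pairwise non-adjacent neighbours have total weight at most 3.

For (D1), suppose that both end edges of a subpath have weight at least 2, and choose signs making adjacent products negative. The vector with coefficients $1,\sqrt2,\dots,\sqrt2,1$ then has non-positive norm. Statement (D2) is Bessel's inequality, which is strict here.

A *null cycle* is a double arrow or a non-oriented chordless cycle. By Lemma 2 we can choose signs so that all products along a null cycle $C$ are negative, and we always do so. Then $\sum_{i\in C}\beta_i$ has non-positive norm, so
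$$\sum_{i\in C}\beta_i\ \text{ spans the radical.}\tag{1}$$
Consequently $C$ is the only null cycle, every subdiagram not containing $C$ is definite, and all weights on $C$ are 1 unless $C$ is a double arrow.

**Lemma 3.** *The assignment $s_i\mapsto r_i$ defines a surjection $\pi:W_G\to W$.*

*Proof.* Relations (R1) and (R2) are clear.

For (R3), write the cycle as $0\to\dots\to d\to0$. Choose signs so that $(\beta_j,\beta_{j+1})=-a_j<0$ for $j<d$. By Lemma 2, $(\beta_d,\beta_0)=a_d>0$. Now
$$r_1\cdots r_{d-1}\beta_d=\beta_d+a_{d-1}\beta_{d-1}+\dots+(a_1\cdots a_{d-1})\beta_1 .$$
Its product with $\beta_0$ is $a_d-a_0\cdots a_{d-1}$, whose square is $t$.

Each relation (R4) holds if two roots are orthogonal, so we may compute modulo the radical, using (1). In (d), the second factor is the reflection in $\beta_{z_1}+\dots+\beta_{z_d}\equiv-\beta_{z_0}$. The product $(g\beta_{z_0},\beta_{z_0})$ is 2 minus the total weight of the ears, hence 0.

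In (a)–(c) we have $\beta_3\equiv-\beta_1$. The same computation proves (a). For (b), $r_3r_4\beta_1\equiv r_1r_4\beta_1=\pm\beta_4$ is orthogonal to $\beta_2$. For (c), take $(\beta_1,\beta_2)=-\sqrt3$. Then $r_2r_1\beta_2=\sqrt3\beta_1+2\beta_2$ is orthogonal to $\beta_1$. ∎

It remains to show that $\pi$ is injective.

## 3. Deleting a vertex

For a subdiagram $J$, let $W_J$ be the group defined by the generators and relations supported on $J$. We also write $\pi$ for the map $W_J\to W$.

**Setting.** Suppose that $v\in J$, that $J-v$ is definite, and that $\pi$ is injective on $W_{J-v}$.

Then $\pi$ identifies the subgroup $W'=\langle s_i:i\ne v\rangle$ of $W_J$ with a finite reflection group. For a root $\alpha$ of $W'$, let $s_\alpha\in W'$ be its reflection. Call $\alpha$ *good* if
$$(s_vs_\alpha)^{m(t)}=1\ \text{ in } W_J,\qquad\text{where } t=(\alpha,\beta_v)^2 .$$
By (R2), each $\beta_i$ with $i\in J-v$ is good.

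Let $H$ be generated by the $s_\alpha\in W'$ that commute with $s_v$ in $W_J$. It contains $s_i$ for every $i\in J-v$ not joined to $v$. It fixes $\beta_v$ and maps good roots to good roots.

**Lemma 4.** *Let $\Gamma$ be a set of good roots, each having negative product with $\beta_v$. Suppose that*

1. *$H$ and the $s_\gamma$ with $\gamma\in\Gamma$ generate $W'$;*
2. *$(h\gamma,\gamma')\le0$ for all $h\in H$ and all distinct $\gamma,\gamma'\in\Gamma$.*

*Then $\pi$ is injective on $W_J$.*

*Proof.* Let $\Delta$ be a simple system of the finite reflection group $H$. Replace each $\gamma\in\Gamma$ by the element of its $H$-orbit that has non-positive product with all of $\Delta$. The hypotheses are preserved, and distinct roots in
$$\Sigma=\Delta\cup\Gamma\cup\{\beta_v\}$$
now have non-positive products.

Let $f$ be a linear functional that is positive on $\Delta$. For large $N$, the functional $f-N(\cdot,\beta_v)$ is positive on $\Delta\cup\Gamma$. So $\Delta\cup\Gamma$ is linearly independent, and hence so is $\Sigma$.

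The Gram matrix of $\Sigma$ therefore defines a Coxeter group $X$ whose geometric representation is the span of $\Sigma$. The elements of $W_J$ corresponding to $\Sigma$ generate $W_J$. They satisfy the Coxeter relations: those without $s_v$ hold in $W'$, and the others hold by goodness and the definition of $H$.

We get a surjection $X\to W_J$. Its composite with $\pi$ acts on the span of $\Sigma$ by the geometric representation, which is faithful. So $\pi$ is injective. ∎

Condition 2 is empty when $\Gamma$ has one element. The next lemma reduces the number of generators needed.

**Lemma 5.** *Let $y_0,\dots,y_l$ be a chordless path in $J-v$ such that $\{v,y_0,\dots,y_l\}$ contains no null cycle. Suppose that $y_0$ is joined to $v$, and that this edge has least weight among the edges from $v$ to the path. Then every $s_{y_j}$ lies in $\langle H,s_{y_0}\rangle$.*

*Proof.* We use induction on $j>0$. If $y_j$ is not joined to $v$, then $s_{y_j}\in H$. Otherwise let $y_i$ be the preceding neighbour of $v$ on the path. The cycle $v,y_i,\dots,y_j$ is chordless, hence oriented.

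Put $w=w_{vy_i}$ and $w'=w_{vy_j}$, and let $P$ be the product of the weights on the path from $y_i$ to $y_j$. By (D1) and the absence of double arrows, $w,w',P\in\{1,2,3\}$. Their product is a square.

If $P=1$, then $w=w'$. If $P>1$, then $\{w,w'\}=\{1,P\}$. In that case all weights from $y_0$ to $y_i$ are 1 by (D1), so $w=w_{vy_0}\le w'$. In both cases $w'=wP$.

Thus relation (R3) at the arrow between $v$ and $y_j$ has $t=0$. It says that $gs_{y_j}g^{-1}\in H$, where $g=s_{y_i}\cdots s_{y_{j-1}}$. By induction $g\in\langle H,s_{y_0}\rangle$, and the result follows. ∎

**Proposition 6.** *If $J$ contains no null cycle, then $\pi$ is injective on $W_J$.*

*Proof.* Use induction on $|J|$, starting with the empty diagram. Choose $v$ so that $J-v$ is definite. In each component of $J-v$ joined to $v$, choose a neighbour $y$ of $v$ with $w_{vy}$ minimal. Let $\Gamma$ consist of these $\beta_y$, with suitable signs.

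Lemma 5, applied to shortest paths from the chosen vertices, gives condition 1 of Lemma 4. Condition 2 holds because different components span orthogonal $W'$-invariant subspaces. ∎

This proves the Theorem when $G$ has no null cycle. In particular, it proves the Barot–Marsh theorem.

## 4. Diagrams with a null cycle

Now let $G$ contain a null cycle $C$. Note that $G$ is connected, since mutation preserves connectedness. By Proposition 6, the Setting holds for $J=G$ and every $v\in C$. We must choose $v$ and $\Gamma$.

We will need two roots in $\Gamma$ only in type $\widetilde A$, where condition 2 is easy to check.

**Lemma 7.** *Suppose that $G$ is mutation-equivalent to a non-oriented cycle. If roots $\gamma,\gamma'$ satisfy $(\gamma,\beta_v)=(\gamma',\beta_v)=-1$ and $(\gamma,\gamma')\le0$, then $(h\gamma,\gamma')\le0$ for all $h\in H$.*

*Proof.* The roots attached to that cycle have the Gram matrix of $\widetilde A_{n-1}$. So, modulo the radical, all roots have the form $e_i-e_j$, and $W$ permutes the orthonormal vectors $e_i$.

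Say $\beta_v\equiv e_2-e_1$, so that $H$ fixes $e_1$ and $e_2$. The roots having product $-1$ with $\beta_v$ form two $H$-invariant families, $e_1-e_i$ and $e_i-e_2$ with $i>2$. Two such roots have non-positive product exactly when they lie in different families. ∎

### 4.1. The null cycle has length at least three

Let $x\notin C$ be joined to $C$. There are no double arrows and cycle products are squares, so all edges from $x$ to $C$ have the same weight. By (1), their number is even. Every triangle other than $C$ is oriented. Hence *either $x$ is an ear of $C$, or $x$ has two non-adjacent neighbours in $C$.*

The *load* of an arrow of $C$ is the total weight of the ears of $C$ on it.

**Lemma 8.** *Suppose that every vertex outside $C$ that is joined to $C$ is an ear of $C$.*

1. *No two ears are adjacent.*
2. *If an arrow has load at least 2, then reversing it makes $C$ oriented, and $C$ with one or two ears on it is a subdiagram of kind (d).*
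3. *If all loads are at most 1, then $G$ is mutation-equivalent to a non-oriented cycle.*

*Proof.* (1) Suppose that $x\to y$ are ears, with $x$ on $a\to b$. Walk along $C$ from $a$, away from $b$, to the first neighbour of $y$, possibly $a$ itself. We stop before $b$, because $y$ has two neighbours in $C$. This path, together with $y$ and $x$, is a chordless cycle in which $x$ is a source. It is a second null cycle, which is impossible.

(2) Let the arrow be $a\to b$, and let $z$ be the other neighbour of $a$ in $C$. Each ear $x$ on this arrow has weight at most 2, by (D2) for $\{z,a,x\}$. So we can choose one ear of weight 2 or two ears of weight 1.

Mutate at the chosen ears. Within $C$, this reverses $a\to b$ and replaces $\beta_a$ by $\beta_a-\sum_x(\beta_a,\beta_x)\beta_x$, and changes nothing else. Lemma 2 gives $(\beta_a,\beta_x)(\beta_x,\beta_b)=-w_{ax}$. So $(\beta_a,\beta_b)$ changes from $-1$ to $1$, while the other products on $C$ stay the same. By Lemma 2, the new cycle is oriented.

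(3) Use induction on $|G|-|C|$. If $G\ne C$, there is an ear $x$ on some arrow $a\to b$. Mutation at $x$ replaces this arrow by $a\to x\to b$, giving a longer non-oriented chordless cycle.

By part 1, the other ears remain ears on their old arrows, and each neighbour of $x$ outside $C$ becomes an ear on one of the two new arrows. Reversing just one new arrow cannot make the cycle oriented. So both have load at most 1 by part 2, and the induction hypothesis applies. ∎

Let $v\in C$ have neighbours $p,q$ in $C$. Then
$$W'=\langle H,s_p,s_q\rangle.\tag{2}$$
Indeed, a neighbour $y\notin C$ of $v$ has a second neighbour in $C$, so it is connected to $\{p,q\}$ in $G-v$. A shortest path from $\{p,q\}$ to $y$ contains only one of $p,q$, so Lemma 5 applies to it.

There are three cases. In each we give a set $\Gamma$ satisfying Lemma 4.

**Some $x\notin C$ has non-adjacent neighbours $v,z$ in $C$.** By (D2), the edges from $x$ to $C$ have weight 1. Walk along $C-v$ from $p$ to the first neighbour of $x$, and then step to $x$. This chordless path misses $q$, because $z$ lies strictly between $p$ and $q$. So $s_x\in\langle H,s_p\rangle$ by Lemma 5. The corresponding path from $q$, read backwards, gives $s_q\in\langle H,s_x\rangle$. By (2), we can take $\Gamma=\{\beta_p\}$.

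**Only ears are joined to $C$, and some load is at least 2.** Use the subdiagram of kind (d) from Lemma 8, with $v=z_0$, $p=z_1$ and $q=z_d$. Its relation says that $g^{-1}s_\theta g\in H$, where
$$\theta=\beta_{z_1}+\dots+\beta_{z_d}=r_{z_d}\cdots r_{z_2}\beta_p .$$
The group $\langle H,s_q\rangle$ contains $g$, by Lemma 5 for the edges from $q$ to the ears. So it contains $s_\theta$. It also contains $s_{z_2},\dots,s_{z_d}$, and therefore $s_p$. Take $\Gamma=\{\beta_q\}$.

**Only ears are joined to $C$, and all loads are at most 1.** Take any $v\in C$ and $\Gamma=\{\beta_p,\beta_q\}$. Condition 1 is (2), and condition 2 follows from Lemmas 8 and 7.

### 4.2. The null cycle is a double arrow

Let $C=\{u,v\}$. By (1) and the uniqueness of $C$, every other vertex joined to $C$ is an ear. No two ears are adjacent, since they would form a non-oriented triangle with $v$. By (D2) at $u$, the ears have total weight at most 3.

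The group $W'$ is generated by $H$, $s_u$ and the generators of the ears. If there are no ears, take $\Gamma=\{\beta_u\}$. Otherwise, sign the root of each ear $x$ so that $(\beta_x,\beta_v)<0$.

For an ear $x$ of weight $w$, relation (R3) at the double arrow has $t=(w-2)^2$. So the root $\bar\beta_x=r_x\beta_u$ is good. If $w=2$, its reflection $s_xs_us_x$ lies in $H$.

**An ear $x$ has weight 3.** It is the only ear. Let $v$ be vertex 3 in (c), so that $s_xs_us_xs_us_x\in H$. This element and $s_xs_us_x$ generate $\langle s_u,s_x\rangle$. Take $\Gamma$ to consist of $\bar\beta_x$ with the suitable sign.

**An ear $x$ has weight 2.** If it is the only ear, then $s_u\in\langle H,s_x\rangle$, and we take $\Gamma=\{\beta_x\}$.

Otherwise there is one more ear $y$, of weight 1. Let $v$ be vertex 1 in (b), so that $s_ys_us_xs_us_y\in H$. Then $\langle H,s_y\rangle$ contains $s_us_xs_u$ and $s_xs_us_x$. Their product is $(s_us_x)^3=s_xs_u$, so they generate $\langle s_u,s_x\rangle$. Take $\Gamma=\{\beta_y\}$.

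**All ears have weight 1.** Here $\bar\beta_x=\beta_u-\beta_x$, and the roots $\beta_v,\beta_x,\bar\beta_x$ have pairwise products $-1$. For distinct ears $x,y$, relation (a) puts the reflection in $\beta_u-\beta_x-\beta_y$ into $H$. This reflection exchanges $\beta_y$ and $\bar\beta_x$. So for any one ear $x$, the set $\{\beta_x,\bar\beta_x\}$ satisfies condition 1.

If there are three ears $x,y,z$, then $\beta_x,\bar\beta_y,\beta_z,\bar\beta_x$ lie in one $H$-orbit. Take $\Gamma=\{\beta_x\}$.

If there are at most two ears, take $\Gamma=\{\beta_x,\bar\beta_x\}$. Mutation at $x$ turns $\{u,v,x\}$ into a non-oriented triangle, with at most one ear, of weight 1, on the arrow between $u$ and $v$. As in the proof of Lemma 8(3), all other vertices joined to this triangle are ears on the two arrows at $x$, and those arrows have load at most 1. Lemmas 8 and 7 give condition 2.

Lemma 4 now shows that $\pi$ is injective in every case. Only Proposition 1 remains to be proved.

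## 5. Proof of Proposition 1

As in [ST], we realize mutation by braid moves on an exceptional sequence. The forms $E$ and $\omega$ below are those of [RS]. In place of representation theory we use the classical ordering of roots by a Coxeter element; compare [STW] for finite type.

Number the vertices of $G_0$ so that $i\to j$ implies $i<j$. Define a bilinear form by setting $E(\alpha_i,\alpha_j)$ equal to $0$, $1$ or $(\alpha_i,\alpha_j)$ according as $i<j$, $i=j$ or $i>j$. Then $(x,y)=E(x,y)+E(y,x)$. Put $\omega(x,y)=E(x,y)-E(y,x)$.

An ordered basis of roots $(\gamma_1,\dots,\gamma_n)$ is *triangular* if $E(\gamma_i,\gamma_j)=0$ for $i<j$. In that case
$$\omega(\gamma_i,\gamma_j)=-(\gamma_i,\gamma_j)\qquad(i<j).\tag{3}$$
Triangularity is preserved by sign changes, and by replacing two consecutive terms $\alpha,\beta$ with $r_\alpha\beta,\alpha$ or with $\beta,r_\beta\alpha$.

### Step 1: rotating the simple system

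Define triangular simple systems $\Pi_m$ for $m\in\mathbb Z$ by $\Pi_0=(\alpha_1,\dots,\alpha_n)$ and the invertible rule
$$\Pi_m=(\gamma_1,\dots,\gamma_n)\ \longmapsto\ \Pi_{m+1}=r_{\gamma_1}(\gamma_2,\dots,\gamma_n,\gamma_1).$$
Then $\Pi_{kn}=c^k\Pi_0$, where $c=r_{\alpha_1}\cdots r_{\alpha_n}$. Since $\Pi_0$ and $c\Pi_0$ are triangular with the same Gram matrix, $c$ preserves $E$.

Let $\rho_m$ be the first root of $\Pi_m$. Only $\pm\rho_m$ change sign between $\Pi_m$ and $\Pi_{m+1}$. By triangularity, $E(\rho_m,x)$ is the first coordinate of $x$ in $\Pi_m$, and $E(x,-\rho_m)$ is its last coordinate in $\Pi_{m+1}$. Adding them gives
$$\omega(\rho_m,\beta)\ge0\quad\text{for every $\Pi_m$-positive root }\beta.\tag{4}$$

Call a root *regular* if it is not of the form $\pm\rho_m$, that is, if it has the same sign for all $\Pi_m$. We claim that *there are no regular roots in finite type, and that in affine type $\beta$ is regular if and only if $E(\beta,\delta)=0$.*

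Let $\beta$ be positive and regular, so that $c^k\beta$ is positive for all $k\in\mathbb Z$. Let $h$ be the order of $c$ modulo the radical. Then $c^h\beta=\beta$: otherwise $c^{kh}\beta=\beta+ka\delta$ with $a\ne0$, which is negative for some $k$.

So $\beta+c\beta+\dots+c^{h-1}\beta$ is nonzero and fixed by $c$. A vector fixed by $c$ lies in the radical, because each $r_{\alpha_i}$ alters only the $i$th coordinate. This is impossible in finite type, and in affine type it gives $hE(\beta,\delta)=0$. Conversely, $E(\rho_m,\delta)>0$, since $\delta$ has positive coordinates in every $\Pi_m$. This proves the claim.

### Step 2: ordering the roots

Let $B$ be a triangular basis, and let $U$ be the span of its regular members. Consider the roots that are non-regular or lie in $U$. We order them linearly so that
$$\alpha<\beta\ \text{ of the same sign}\quad\Longrightarrow\quad\omega(\alpha,\beta)\ge0.\tag{5}$$
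Signs refer to $\Pi_0$. We list the positive roots first, followed by their negatives in the same order.

In finite type, irreducible or not, list the positive roots by first appearance in the periodic sequence $\rho_0,\rho_1,\dots$. Then (5) follows from (4).

In affine type no $\rho_l$ equals any $-\rho_m$, since $E(\rho_m,\delta)>0$ for all $m$. So $\rho_l$ changes sign only once: it is $\Pi_m$-positive exactly when $m\le l$. Use the order
$$\rho_0<\rho_1<\cdots<\{\text{positive regular roots}\}<\cdots<-\rho_{-2}<-\rho_{-1}.$$
By (4), this satisfies (5) unless both roots are regular.

It remains to order the positive roots in $U$. Bring the first non-regular member of $B$ to the front by moves $\alpha,\beta\mapsto r_\alpha\beta,\alpha$. The other members are unchanged. This member changes only by multiples of regular roots, so it stays non-regular and becomes some $\pm\rho_m$.

Thus $E(\rho_m,U)=0$. So $U$ lies in the span of $\Pi_m\setminus\{\rho_m\}$, which is a triangular simple system of finite type. Regular roots have the same signs for $\Pi_m$ as for $\Pi_0$, so the finite case supplies the required order.

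A comparison involving a non-regular root does not depend on $B$ or on any choice. By (5), neither does a comparison of two roots on which $\omega$ is nonzero.

### Step 3: mutation

Call a triangular basis *sorted* if $\gamma_i<\gamma_j$ whenever $i<j$ and $\omega(\gamma_i,\gamma_j)\ne0$. We prove the following by induction on the number of mutations.

> For a suitable numbering of the vertices, there is a sorted triangular basis $B=(\gamma_i)$ with $\omega(\gamma_i,\gamma_j)=b_{ij}$ and $\gamma_i=\pm g\beta_i$ for a single $g\in W$.

By (3), this implies Proposition 1. For $G_0$, take $B=\Pi_0$.

Suppose that it holds for the current diagram. We may renumber so that $\gamma_1<\dots<\gamma_n$, because $E$ vanishes in both directions on any pair that is out of order. We now mutate at $k$.

First let $\gamma_k$ be positive. Call $x$ *inside* if $\gamma_k<x<-\gamma_k$. From (5) we get:

- **(i)** $\omega(\gamma_k,x)\ge0$ if $x$ is inside, and $\omega(\gamma_k,x)\le0$ otherwise.
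- **(ii)** $\omega(x,y)\ge0$ if $x<y$ are both inside. If their signs differ, this follows from $-y<\gamma_k<x$.

Let $\gamma_{k+1},\dots,\gamma_l$ be the inside members of $B$. Moving $\gamma_k$ past them and negating it gives the triangular basis
$$B'=(\gamma_1,\dots,\gamma_{k-1};\ \ r_{\gamma_k}\gamma_{k+1},\dots,r_{\gamma_k}\gamma_l;\ \ -\gamma_k;\ \ \gamma_{l+1},\dots,\gamma_n).$$
By (3) and (i), its members are $\gamma'_k=-\gamma_k$ and $\gamma'_j=\gamma_j+[b_{kj}]_+\gamma_k$ for $j\ne k$. Up to sign, this is our rule for mutating roots. Expanding $\omega(\gamma'_i,\gamma'_j)$ gives the rule for mutating $b_{ij}$.

We check that $B'$ is sorted. If $\gamma_k$ is regular, then $U$ is unchanged and we keep the same order. If it is not, comparisons with $\pm\gamma_k$ do not depend on the order chosen. In both cases, the old roots that remain in $B'$ keep their positions relative to $\pm\gamma_k$.

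For $k<j\le l$, either $\gamma'_j=\gamma_j$ or $\omega(\gamma_k,\gamma'_j)>0$, so $\gamma'_j$ is inside by (i). The four blocks of $B'$ are therefore in increasing order. The first and last blocks are unchanged, so they remain sorted. In the second block, $\omega(\gamma'_i,\gamma'_j)=\omega(\gamma_i,\gamma_j)\ge0$ for $i<j$. When this value is nonzero, (ii) forces $\gamma'_i<\gamma'_j$. Hence $B'$ is sorted.

If $\gamma_k$ is negative, use the mirror image of this argument. The inside roots are those with $-\gamma_k<x<\gamma_k$, and we move $\gamma_k$ to the left past the inside members. This gives $\gamma'_j=\gamma_j+[b_{jk}]_+\gamma_k$, and again the mutated values of $\omega$. Now the roots with $j\to k$ are reflected, rather than those with $k\to j$. Up to signs, the two results differ by applying $r_{\gamma_k}$ to the whole basis, which we absorb into $g$.

This proves Proposition 1 and completes the proof of the Theorem. ∎

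**Remarks.** The isomorphisms $\pi$ identify the generator of vertex $j$ in the mutated diagram with $s_ks_js_k$ if $k\to j$, and with $s_j$ otherwise. So the explicit mutation invariance proved in [BM] and [FT] for these types follows. The proof also shows which relations (R3) are enough: those with $t=0$, and those at a double arrow.
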